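\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[table]{xcolor}
\usepackage[ruled]{algorithm2e}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtcolorbox{shade}{enhanced,frame hidden,colback=black!4,arc=0mm}
\newcommand{\OPT}{\textup{\textsf{OPT}}}
\newcommand{\WSRPT}{\textup{\textsf{WSRPT}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\new}{\cellcolor{blue!8}}

\title{Online Weighted Flow Time Minimization:\\ Nearly Tight Bounds for Parallel Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online preemptive scheduling of $n$ jobs on $m\ge2$ identical machines to minimize total weighted flow time, without speed augmentation. The best known lower bound, due to Chekuri, Khanna, and Zhu (STOC 2001), is $\Omega(\min\{\sqrt P,\sqrt W,(n/m)^{1/4}\})$, where $P$ and $W$ are the ranges of the sizes and the weights.

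We show that the correct answer is essentially the square of this bound. With $K=\min\{P,W,\sqrt{n/m}\}$, every randomized algorithm has competitive ratio $K\cdot2^{-O(\sqrt{\log K})}$ or worse. Deterministic greedy rules achieve $O(\sqrt{n/m})$ and $O(P)$, and a known result gives $O(W)$ up to an unavoidable logarithmic factor. This determines the exponent of all three parameters.

The subpolynomial loss in the lower bound is necessary. On two machines with $n$ known, we give a deterministic algorithm that beats $\sqrt n$, and conclude that the optimal ratio is $\sqrt n\cdot2^{-\Theta(\sqrt{\log n})}$, with or without randomization. The algorithm adapts the online large/small partition that Geng, Sun, Yang, and Zhang introduced for non-preemptive scheduling.
\end{abstract}

\section{Introduction}

Total weighted flow time measures how long jobs stay in a system, counting each job according to its importance. Two special cases of its online preemptive version are well understood. On one machine, the competitive ratio is super-constant~\cite{BC09,Lin26} and at most logarithmic in $P$ or $W$~\cite{BD07,AT18}, where $P$ and $W$ are the ratios of the largest to the smallest size and weight. On $m\ge2$ identical machines with unit weights, it is $\Theta(\log\min\{P,n/m\})$~\cite{LR07}.

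This paper concerns the general case, with both weights and parallel machines. Its difficulty comes from the following dilemma.
\begin{shade}
A long, light job is running when a burst of short, heavy jobs asks for every machine. If the long job yields, it may later run alone beside an idle machine, and that capacity is lost. If it does not yield, heavy jobs queue up. A stream that keeps all machines busy then makes either mistake last.
\end{shade}
Chekuri, Khanna, and Zhu~\cite{CKZ01} proved that every randomized algorithm has competitive ratio $\Omega(\min\{\sqrt P,\sqrt W,(n/m)^{1/4}\})$. Later work mostly gave the algorithm faster machines. Their bound is still the one quoted today~\cite{AT18,Lin26}, and we know of no unit-speed guarantee that is sublinear in $n$ for arbitrary sizes and weights. We divide this gap into two questions.

\paragraph{The Right Exponents.} The known bound shows that the ratio is polynomial, but it does not identify the polynomial.
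\begin{shade}
\textbf{Open Question 1: The Competitive Ratio.}\\
Are the exponents in the bound of~\cite{CKZ01} optimal? Does randomization change them?
\end{shade}

\paragraph{Beyond Greedy.} Standard priority rules settle the dilemma in favor of the heavy jobs. A more careful algorithm might protect the few jobs whose delay is costly.
\begin{shade}
\textbf{Open Question 2: Protecting Large Jobs.}\\
Can an online algorithm beat the $\sqrt n$ guarantee that greedy turns out to have? By how much?
\end{shade}

\subsection{Our Results}

We answer Question 1 for every $m\ge2$ and Question 2 for $m=2$; see \Cref{tab:results}.

\subsubsection*{Lower Bound: Doubling Every Exponent}
Let $K=\min\{P,W,\sqrt{n/m}\}$. Every randomized algorithm has ratio $\Omega(K\cdot2^{-5\sqrt{\log K}})$, even if it knows all four parameters (\Cref{thm:lower}).

\subsubsection*{Upper Bounds: Matching the Exponents}
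Weighted Shortest Remaining Processing Time (\WSRPT) is $O(\sqrt{n/m})$-competitive (\Cref{thm:wsrpt}). A routine variant of its analysis gives an $O(P)$-competitive rule (\Cref{thm:P}). For unit weights, Shortest Remaining Processing Time is $O(\log\min\{P,n/m\})$-competitive, and no algorithm is asymptotically better~\cite{LR07}. Running it while ignoring weights loses a further factor of at most $W$. All three rules are deterministic and need no advance knowledge.

\subsubsection*{Two Machines: Breaking the $\sqrt n$ Barrier}
Given an upper bound $n$ on the number of jobs, our main algorithm is deterministic and $O(\sqrt n\cdot2^{-\sqrt{\log n}/8})$-competitive on two machines (\Cref{thm:two}). The optimal ratio there is therefore $\sqrt n\cdot2^{-\Theta(\sqrt{\log n})}$. For $m\ge3$, the subpolynomial factor between our upper and lower bounds remains open.

\begin{table}[t]
\centering
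\caption{Competitive ratios on $m\ge2$ machines. Lower bounds hold for randomized algorithms; upper bounds are deterministic. Shaded entries are proved here.}
\label{tab:results}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c}
\hline
Parameter & Lower bound of~\cite{CKZ01} & New lower bound & Upper bound\\ \hline
$n$ and $m$ & $\Omega((n/m)^{1/4})$ & \new $(n/m)^{1/2-o(1)}$ & \new $O(\sqrt{n/m})$\\
$n$, for $m=2$ & $\Omega(n^{1/4})$ & \new $\sqrt n\cdot2^{-O(\sqrt{\log n})}$ & \new $\sqrt n\cdot2^{-\Omega(\sqrt{\log n})}$\\
$P$ & $\Omega(\sqrt P)$ & \new $P^{1-o(1)}$ & \new $O(P)$\\
$W$ & $\Omega(\sqrt W)$ & \new $W^{1-o(1)}$ & $O(W\log\min\{P,n/m\})$~\cite{LR07}\\ \hline
\end{tabular}
\end{table}

\subsection{Our Techniques}

Our starting point is the framework of Geng, Sun, Yang, and Zhang~\cite{GSYZ25} for unweighted non-preemptive scheduling. They set aside the $\ell$ largest jobs seen so far, and retire a job from this set when it is overtaken. Every other job has size at most $\OPT/\ell$, so a volume-matching argument shows that greedy handles those jobs with a small additive loss. The few large jobs are then fitted in separately, each with its own patience.

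We apply this idea to the \emph{mass} $w_jp_j$. A job of mass at most $\OPT/\ell$ and density at least $\theta$ has size at most $\sqrt{\OPT/(\ell\theta)}$. Matching volumes at every density $\theta$ then bounds the loss on small jobs by $O(\sqrt{n/\ell})\cdot\OPT$. To gain from a large $\ell$, we must schedule the large jobs without giving this saving back. That raises two new problems.

\begin{itemize}
\item[\textbf{(1)}] \textbf{Keeping large jobs from running alone.} Equal amounts of two jobs can fill either one machine or two, as in classical makespan scheduling~\cite{MC69}. We therefore pair up large jobs of comparable density and treat the pairs like small jobs. At most one unpaired \emph{leader} remains at each scale.
\item[\textbf{(2)}] \textbf{Deciding when a leader should yield.} A leader keeps its machine until the backlog it causes exceeds its patience. An offline schedule can then get ahead on the leader only by paying for such a backlog itself. We divide the patience by $\ell$ whenever the leader halves, so the backlogs we create later are cheap compared with that payment. The $O(\log\ell)$ halvings cost an additive $\ell^{O(\log\ell)}$ in the ratio, which leads to $\log\ell=\Theta(\sqrt{\log n})$.
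\end{itemize}

The lower bound mirrors (2). It repeats the dilemma with lighter and lighter bursts. Each time the algorithm yields, an offline schedule could have finished the long jobs instead, and this possibility forces the algorithm to yield to the next burst too.

\subsection{Paper Organization}

\Cref{sec:pre} fixes the model, and \Cref{sec:partition} describes the partition. \Cref{sec:greedy} analyzes the greedy rules. \Cref{sec:two} contains the two-machine algorithm, and \Cref{sec:lower} the lower bound.

\subsection{Related Works}

\paragraph{A Single Machine.} The first nontrivial guarantee was $O(\log^2P)$~\cite{CKZ01}. It was followed by $O(\log W)$~\cite{BD07} and $O(\log P)$~\cite{AT18}. Bansal and Chan~\cite{BC09} ruled out a constant deterministic ratio, and Lindermayr~\cite{Lin26} recently ruled out a constant randomized ratio. \WSRPT{} is a standard rule that has been studied for weighted completion time~\cite{JS23}.

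\paragraph{Speed Augmentation.} In the model of~\cite{KP00}, speed $1+\varepsilon$ gives a constant ratio on one machine~\cite{BLMP06} and even on unrelated machines~\cite{CGKM09,AGK12}. Those guarantees diverge as $\varepsilon\to0$.

\paragraph{Standard Tools.} Comparing volumes from the last time a machine was available is common in flow time analysis~\cite{LR07,GSYZ25}. So is ending a hard instance with a long stream of short jobs~\cite{MPT94,BLMP06,BC09,Lin26}. We use both devices.

\section{Preliminaries}
\label{sec:pre}

\subsection{Problem Formulation}

There are $m\ge2$ machines and at most $n\ge m$ jobs. Job $j$ is released at time $r_j$, when its size $p_j>0$ and weight $w_j>0$ become known. It is \emph{alive} until its completion time $C_j$, and $p_j(t)$ denotes its remaining size. A schedule processes each alive job at a rate in $[0,1]$, with total rate at most $m$. Thus preemption, migration, and time sharing are allowed.

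We handle simultaneous events one after another, each as an indivisible step. A \emph{moment} is a state of the system outside these steps. This lets us speak of the moment just before a particular release. Logarithms are binary.

\subsection{Objective and Performance Metric}

The cost of a schedule is $\sum_jw_j(C_j-r_j)$, which is the integral over time of the alive weight. We write $\OPT$ for a fixed optimal schedule and for its cost, and mark its quantities with a star. An algorithm is $\Gamma$-competitive if its expected cost is at most $\Gamma\cdot\OPT$ on every instance.

The \emph{density} of $j$ is $d_j=w_j/p_j$ and its \emph{mass} is $\mu_j=w_jp_j$. Let $M(t)$ be the mass released up to moment $t$, and let $M$ be the total mass. Since $C_j-r_j\ge p_j$, we have $M\le\OPT$.

\section{Online Partitioning by Mass}
\label{sec:partition}

Fix a parameter $\ell$. A job is \emph{large} if, just after its release at moment $t$, it satisfies $\mu_j\ge M(t)/\ell$. Otherwise it is \emph{small}. At most $\ell$ jobs satisfy this inequality at any moment. This is a weighted form of the threshold in the refined partition of~\cite{GSYZ25}. For a density threshold $\theta>0$, put
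\[
\tau_\theta(t)=\sqrt{M(t)/(\ell\theta)}.
\]

\begin{lemma}
\label{lem:partition}
The following statements hold.
\begin{enumerate}
\item If $ws\le M(t)/\ell$ and $w/s\ge\theta$, then $s\le\tau_\theta(t)$.
\item The large jobs released up to moment $t$ satisfy $\sum_j\sqrt{\mu_j}\le2\sqrt{\ell M(t)}$.
\item Any $k$ jobs satisfy $\sum_j\sqrt{\mu_j}\le\sqrt{kM}$, and
\[
\int_0^\infty\theta^{-1/2}\sum_j\min\{p_j,w_j/\theta\}\dd\theta\le4\sqrt{nM}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), write $s^2=(ws)/(w/s)$. For (2), the release of a large job $j$ increases $\sqrt{M(t)}$ by at least $\mu_j/(2\sqrt{M(t)})\ge\sqrt{\mu_j}/(2\sqrt\ell)$, where $t$ is the moment after the release. The first claim in (3) is Cauchy--Schwarz. Job $j$ contributes $2p_j\sqrt{d_j}+2w_j/\sqrt{d_j}=4\sqrt{\mu_j}$ to the integral, which gives the second claim.
\end{proof}

\section{Greedy Algorithms for Multiple Machines}
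\label{sec:greedy}

\WSRPT{} runs the at most $m$ alive jobs with the largest \emph{residual density} $w_j/p_j(t)$. Let $Q_\theta(t)$ be the remaining size of its alive jobs with residual density at least $\theta$. Call a moment \emph{$\theta$-crowded} if there are more than $m$ such jobs. Let $Q^*_\theta(t)$ be the remaining size in $\OPT$ of the released jobs with $d_j\ge\theta$.

\begin{lemma}[Volume Matching]
\label{lem:greedy-volume}
At every $\theta$-crowded moment, $Q_\theta(t)\le Q^*_\theta(t)+\sqrt{mM/\theta}$.
\end{lemma}
\begin{proof}
Let $t_0$ be the last earlier moment that is not $\theta$-crowded. At most $m$ jobs contribute to $Q_\theta(t_0)$, each at most $\sqrt{\mu_j/\theta}$. Hence $Q_\theta(t_0)\le\sqrt{mM/\theta}$ by \Cref{lem:partition}(3). After $t_0$, all machines work on $Q_\theta$, and no job outside it is processed. So $Q_\theta$ drains at rate $m$ and grows only through releases with $d_j\ge\theta$. These releases also increase $Q^*_\theta$, which drains at rate at most $m$.
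\end{proof}

\begin{theorem}
\label{thm:wsrpt}
\WSRPT{} is $(2+4\sqrt{n/m})$-competitive.
\end{theorem}
\begin{proof}
Running jobs contribute $M$ to the cost. A waiting job $j$ adds $p_j(t)$ to $Q_\theta(t)$ for every $\theta\le w_j/p_j(t)$, and the moment is $\theta$-crowded for all these $\theta$. So the waiting weight is at most the integral of $Q_\theta(t)$ over those $\theta$ for which $t$ is $\theta$-crowded. Also, $\int Q^*_\theta(t)\dd\theta$ is at most the alive weight of $\OPT$.

Job $j$ receives at most $\min\{p_j,w_j/\theta\}$ processing at residual density at least $\theta$. The $\theta$-crowded time is therefore at most $\frac1m\sum_j\min\{p_j,w_j/\theta\}$. By \Cref{lem:greedy-volume,lem:partition}, the total cost is at most
\[
M+\OPT+\int_0^\infty\sqrt{\frac{M}{m\theta}}\sum_j\min\{p_j,w_j/\theta\}\dd\theta\le2\,\OPT+4\sqrt{n/m}\,M.\qedhere
\]
\end{proof}

\begin{theorem}
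\label{thm:P}
There is a deterministic $(12P+1)$-competitive algorithm.
\end{theorem}
\begin{proof}
The class of a job is its weight rounded down to a power of two. Run the first $m$ alive jobs in order of decreasing class, breaking ties by release order. At most $m$ alive jobs of each class have been started, because they are among the $m$ earliest alive jobs of that class.

Suppose a job of class $\omega$ waits, and let $N^*_\omega$ count the jobs of class at least $\omega$ alive in $\OPT$. The argument of \Cref{lem:greedy-volume} bounds our remaining size in these classes by $(m+N^*_\omega)p_{\max}$. Hence at most $m+P(m+N^*_\omega)\le P(2m+N^*_\omega)$ jobs of class $\omega$ are alive. Such moments last at most $\frac1m\sum_{w_j\ge\omega}p_j$ in total. Since $\sum_{\omega\le w_j}\omega\le2w_j$, the waiting cost is at most
\[
\sum_\omega2\omega P\Bigl(2\sum_{w_j\ge\omega}p_j+\int N^*_\omega\dd t\Bigr)\le8PM+4P\cdot\OPT.
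\]
Running jobs add $M$.
\end{proof}

\section{Deterministic Algorithm for Two Machines}
\label{sec:two}

Throughout this section, $m=2$. Fix an integer $g\ge2$ and put
\[
\ell=2^g,\qquad\lambda=\ell^{2g+10},\qquad\Lambda=\lambda^2.
\]

\subsection{Leaders, Pairs, and Patience}

\paragraph{Leaders and the pool.}
A large job $j$ has a \emph{reserve} $\rho_j=p_j/\ell^2$ and a \emph{boosted density} $\hat d_j=w_j/\rho_j=\ell^2d_j$. It is a \emph{leader} from its release until it \emph{retires}. We call this period its \emph{reign}.

The remaining work of each job $j$ consists of one \emph{single} of size $s_j$, and possibly of shares in \emph{pairs}. A pair holds equal shares of two large jobs, and its size is the sum of the shares. The \emph{pool} contains all pairs and the singles of all non-leaders. In the pool, the single of $j$ has priority $w_j/s_j$. A pair has the larger boosted density of its two jobs as its priority. From now on, $Q_\theta(t)$ is the total size of the pool items with priority at least $\theta$.

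\paragraph{Solo queues.}
Each leader $j$ has an indicator $x_j(t)\in\{0,1\}$ that says when it claims a machine. It is $0$ before $r_j$ and is defined below during the reign. The \emph{solo queue} $q_{j,\theta}(t)$ models the backlog of small jobs if $j$ were the only large job. It starts at $0$ at time $0$ and increases by $p_i$ at the release of each small job $i$ with $d_i\ge\theta$. While positive, it drains at rate $2-x_j(t)$.

Let $f_\theta(t)$ be the same queue drained at rate $2$. Then $q_{j,\theta}\ge f_\theta$, with equality up to the release of $j$. Also, $q_{j,\theta}$ is non-increasing in $\theta$. The algorithm can compute all these quantities from the past.

\paragraph{Patience.}
Put $\nu_j(t)=p_j-\int_0^tx_j$. Leader $j$ is in \emph{stage} $k$ when $2^{-k-1}p_j<\nu_j\le2^{-k}p_j$. Its \emph{patience} is then $U_j=\lambda w_j/\ell^k$. We call $j$
\begin{itemize}
\item \emph{willing} if $q_{j,\theta}\le U_j/\theta$ for all $\theta\ge\hat d_j$;
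\item \emph{ready} if it is willing and $Q_\theta\le q_{j,\theta}+2\tau_\theta$ for all $\theta>\Lambda\hat d_j$.
\end{itemize}
If any leader is ready, then the densest leader \emph{holds the slot}, whether or not it is ready itself. We set $x_j=1$ exactly when $j$ is willing or holds the slot. \Cref{alg:two} gives the remaining rules.

\begin{algorithm}[ht]
\caption{Deterministic Algorithm for Two Machines}
\label{alg:two}
\SetKwBlock{OnRelease}{On release of job $j$:}{}
\SetKwBlock{Always}{At all times:}{}
\OnRelease{
 Update $M(t)$ and retire every leader $i$ with $\mu_i<M(t)/\ell$\;
 Set $s_j\gets p_j$. If $j$ is large, make it a leader; otherwise put its single in the pool\;
 \While{$j$ is a leader and another leader $i$ has $1/\Lambda\le\hat d_i/\hat d_j\le\Lambda$}{
  Move $\min\{s_i-\rho_i,\,s_j-\rho_j\}$ units from each of the two singles into a new pair\;
  Retire each of $i,j$ whose single has shrunk to its reserve\;
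 }
}
\Always{
 Retire any leader $j$ whose single reaches size $\rho_j$\;
 Order the pool by decreasing priority, with pairs first in case of ties\;
 \If{a leader $j$ holds the slot}{
  If the first pool item is a pair containing $j$, give both machines to that pair\;
  Otherwise, give one machine to the single of $j$\;
 }
 Give the free machines to the pool in order: a single takes one machine, and a pair takes all free machines and splits them equally between its jobs\;
}
\end{algorithm}

Let $z(t)=1$ if the single of a leader is being processed, and $z(t)=0$ otherwise.

\begin{lemma}[Invariants]
\label{lem:invariants}
At every moment, the following hold.
\begin{enumerate}
\item Every leader has mass at least $M(t)/\ell$. The densities of two leaders differ by a factor greater than $\Lambda$.
\item No job is processed at a rate above $1$. Every alive non-leader has a nonempty single in the pool.
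\item If $Q_\theta>0$, some machine works on it. If $Q_\theta>2\tau_\theta$, it drains at rate $2-z$. Immediately after the priority of a single rises to $\theta$, we have $Q_\theta\le2\tau_\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The release step enforces (1). For (2), a retiring leader has $s_j\ge\rho_j$, so its single has priority at most $\hat d_j$. This single therefore waits until all pairs containing $j$ are finished. The only other way to use a job twice would involve the slot and a pair, and the algorithm treats that case separately.

For (3), at least one machine is available to the pool. Every pool single satisfies $w_js_j\le M(t)/\ell$, since its job has mass below $M(t)/\ell$ or $s_j\le\rho_j$. By \Cref{lem:partition}(1), each single counted in $Q_\theta$ has size at most $\tau_\theta$. So if $Q_\theta>2\tau_\theta$, it contains a pair or at least three singles, and these fill all available machines. Finally, a single of priority below $\theta$ is processed only when $Q_\theta$ consists of at most one other single.
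\end{proof}

\subsection{Accounting for Large Jobs}

Fix a threshold $\theta$. We call a large job $j$ \emph{inner} if $\hat d_j\ge\theta$, \emph{critical} if $\theta/\Lambda\le\hat d_j<\theta$, and \emph{remote} if $\hat d_j<\theta/\Lambda$.

A \emph{transfer} is an amount of a leader's single that is either processed during the reign or moved into a pool item of priority at least $\theta$. The latter includes the move at retirement. By \Cref{lem:invariants}(3), as long as $Q_\theta$ stays above $2\tau_\theta$,
\begin{equation}
\label{eq:balance}
\text{change in }Q_\theta=\text{released small size of density}\ge\theta\ +\ \text{transfers}\ -\ 2\cdot\text{elapsed time}.
\end{equation}
A transfer is \emph{minor} unless it is the processing of a critical or remote leader. Every minor transfer is work of an inner job, or is paired with an equal amount of such work. We charge it to that inner job. An inner job $i$ is charged at most $2p_i$.

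\begin{lemma}[Transfers]
\label{lem:transfers}
For every $\theta$, the following hold.
\begin{enumerate}
\item At most one leader is critical at any moment. While $Q_\theta>3\tau_\theta$, remote leaders make no transfers, and a critical leader holds the slot only if it is willing.
\item The inner jobs released up to moment $t$ have total size at most $2\ell^2\tau_\theta(t)$. Hence they are charged at most $4\ell^2\tau_\theta(t)$.
\item For a leader $j$, releases and retirements increase the \emph{gap} $Q_\theta-q_{j,\theta}$ by at most their minor transfers. While $Q_\theta>2\tau_\theta$, the derivative of the gap is at most $z-x_j$. This is positive only when a denser leader is processed.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim in (1) follows from \Cref{lem:invariants}(1). Work of a remote job $j$ enters the pool with priority at most $\Lambda\hat d_j<\theta$. Moreover,
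\[
(U_j/\theta)^2\le\frac{\lambda^2w_j^2}{\Lambda\hat d_j\theta}=\frac{\mu_j}{\ell^2\theta}\le\tau_\theta^2.
\]
So a ready remote leader implies $Q_\theta\le3\tau_\theta$. Above this level, some inner or critical leader must be ready whenever the slot is held, and the holder is at least as dense. If the holder is critical, all other leaders are remote, so the holder is ready itself.

For (2), an inner job has $p_i=\ell\sqrt{\mu_i/\hat d_i}\le\ell\sqrt{\mu_i/\theta}$. Now apply \Cref{lem:partition}(2).

For (3), a small job adds the same amount to both terms of the gap. The first term drains at rate $2-z$, and the second at rate at most $2-x_j$. No less dense leader can hold the slot, and $x_j=1$ when $j$ holds it.
\end{proof}

\paragraph{Step 1: A Crude Bound on the Pool.}
We first compare the pool with the queue $f_\theta$. This bound is used only to show that readiness rarely fails for a willing leader.

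\begin{lemma}
\label{lem:crude}
At every moment, $Q_\theta\le f_\theta+3\ell\sqrt\lambda\,\tau_\theta$.
\end{lemma}
\begin{proof}
Fix a moment $t$, and let $t_0$ be the last moment up to $t$ with $Q_\theta\le3\tau_\theta$. By~\eqref{eq:balance}, the difference $D=Q_\theta-f_\theta$ grows after $t_0$ only through transfers.

Consider a critical leader $j$ whose single is processed in $(t_0,t]$. Let $[u,v]$ run from the start of the first such processing to the end of the last. These intervals are disjoint for different critical leaders. Let $b$ be the amount of minor transfers in $[u,v]$. Clearly $D(v)\le D(u)+b+p_j$.

Leaders denser than $j$ are inner, and $j$ is willing just before $v$. Thus \Cref{lem:transfers}(3) also gives
\[
D(v)\le Q_\theta(v)\le Q_\theta(u)-q_{j,\theta}(u)+q_{j,\theta}(v)+b\le D(u)+\lambda w_j/\theta+b.
\]
Apart from minor transfers, $j$ therefore adds at most $\min\{p_j,\lambda w_j/\theta\}\le\sqrt{\lambda\mu_j/\theta}$ to $D$. Summing with \Cref{lem:partition}(2) and \Cref{lem:transfers}(2) gives $D(t)\le(3+4\ell^2+2\ell\sqrt\lambda)\tau_\theta(t)$. The claim follows because $\sqrt\lambda\ge\ell^7$.
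\end{proof}

\paragraph{Step 2: Leaders Receive What They Claim.}

\begin{lemma}
\label{lem:claim}
Throughout the reign of $j$, we have $s_j\le\nu_j+\rho_j/2$, $\ \nu_j\ge\rho_j/2$, and $U_j\ge\ell^9w_j$.
\end{lemma}
\begin{proof}
We bound the time during which $j$ is willing but does not hold the slot. Let $e=\Lambda\hat d_j$. During the reign, $M(t)\le\ell\mu_j$, so $\tau_e\le\sqrt{\mu_j/e}=\ell\rho_j/\lambda=:\eta$.

Every denser leader is inner for the threshold $e$, and it is processed at rate $1$ whenever it holds the slot. By \Cref{lem:transfers}(2), denser leaders hold the slot for at most $2\ell^2\eta$ time.

It remains to bound the time during which $j$ is willing and nobody holds the slot. Define
\[
H=\sup_{\theta>e}\max\{0,\ Q_\theta-q_{j,\theta}-2\tau_\theta\}.
\]
At such a time $j$ is not ready, so $H>0$. By \Cref{lem:transfers}(3), $H$ then decreases at rate at least $1$. Just after the release of $j$, \Cref{lem:crude} gives $H\le3\ell\sqrt\lambda\,\eta$. Afterwards $H$ grows only through minor transfers for the threshold $e$, so by at most $4\ell^2\eta$ in total.

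Altogether, the lost time is at most
\[
(3\ell\sqrt\lambda+6\ell^2)\eta\le4\ell^2\rho_j/\sqrt\lambda\le\rho_j/2.
\]
Hence $s_j\le p_j(t)\le\nu_j+\rho_j/2$. Since $s_j\ge\rho_j$ during the reign, $\nu_j\ge\rho_j/2=2^{-2g-1}p_j$. The stage is thus at most $2g+1$, which gives the bound on $U_j$.
\end{proof}

In particular, there are finitely many stage changes. Between releases, retirements, and stage changes, a willing leader stays willing because its solo queues only shrink. A ready leader stays ready by \Cref{lem:transfers}(3). A pool single only gains priority while it is processed. So the allocation changes finitely often, and the algorithm is well defined.

\paragraph{Step 3: Getting Ahead Is Expensive.}
Let $q^*_\theta(t)$ be the remaining size in $\OPT$ of the released small jobs with density at least $\theta$. The factor $\ell$ in part (2) below is the gain from decreasing the patience.

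\begin{lemma}
\label{lem:ahead}
Let $u\le v$ be moments in the reign of $j$, and let $U$ be its patience just before $v$. Then
\begin{enumerate}
\item $p^*_j(u)\ge\nu_j(u)-\OPT/U_j(u)$;
\item $p^*_j(u)+q^*_{\hat d_j}(u)\ge\nu_j(u)-\nu_j(v)-\OPT/(\ell U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L=\nu_j-p^*_j$, with $L=0$ up to $r_j$, and let $\bar L(t)=\max_{t'\le t}L(t')$. If $\OPT$ processes $j$ at rate $y$, then $L$ has derivative $y-x_j$.

Fix $\theta$, and let $t'$ be the last moment up to $t$ with $q_{j,\theta}=0$. After $t'$, this queue drains at rate $2-x_j$. The quantity $q^*_\theta$ has the same arrivals and drains at rate at most $2-y$. Therefore
\begin{equation}
\label{eq:lead}
q_{j,\theta}(t)-q^*_\theta(t)\le L(t')-L(t)\le\bar L(t)-L(t).
\end{equation}
The running maximum $\bar L$ grows at rate at most $1$, and only when $L=\bar L$ and $x_j=0$. At such a time $j$ is not willing, so~\eqref{eq:lead} gives $q^*_\theta\ge q_{j,\theta}>U_j/\theta$ for some $\theta$. The alive weight of $\OPT$ then exceeds $U_j$. Consequently,
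\begin{equation}
\label{eq:price}
\bar L(t)\le\OPT/U'\quad\text{whenever the patience is at least $U'$ at all times before $t$.}
\end{equation}
Patience never increases, so this proves (1).

For (2), put $\Delta=\nu_j+q_{j,\hat d_j}-p^*_j-q^*_{\hat d_j}$. By~\eqref{eq:lead}, $\Delta\le\bar L$. We claim that $\Delta+\nu_j$ is non-increasing during the reign. Arrivals cancel, and the starred terms together drain at rate at most $2$. If $x_j=1$, then $2\nu_j$ decreases at rate $2$. If $x_j=0$, then $j$ is not willing, so $q_{j,\hat d_j}$ is positive and drains at rate $2$. This proves the claim.

Let $k$ be the stage just before $v$. Let $u'$ be the earlier of $u$ and the start of stage $k$. By~\eqref{eq:price}, $\bar L(u')\le\OPT/(\ell U)$; when $k=0$, we simply have $\bar L(u')=0$. Also, $\nu_j(u')-\nu_j(u)\le2^{-k-1}p_j\le\nu_j(v)$. Hence
\[
\Delta(u)\le\Delta(u')+\nu_j(u')-\nu_j(u)\le\OPT/(\ell U)+\nu_j(v).
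\]
Part (2) follows from $p^*_j+q^*_{\hat d_j}\ge\nu_j-\Delta$.
\end{proof}

\paragraph{Step 4: Volume Matching.}
Let $V^*_\theta(t)$ be the remaining size in $\OPT$ of the released jobs with density at least $\theta/(\ell^2\Lambda)$. These include all inner and critical jobs. Put $\sigma_\theta=\sqrt{\OPT/(\ell\theta)}$, so that $\tau_\theta\le\sigma_\theta$. The next lemma improves the additive term of \Cref{lem:greedy-volume} by a factor of order $\sqrt\ell$.

\begin{lemma}[Volume Matching]
\label{lem:volume}
At every moment $t$, we have $Q_\theta(t)\le V^*_\theta(t)+8\sigma_\theta$.
\end{lemma}
\begin{proof}
Let $t_0$ be the last moment up to $t$ with $Q_\theta\le3\tau_\theta$. For $u\in[t_0,t]$, let $T(u)$ be the amount transferred in $(u,t]$ by the jobs that are leaders at $u$.

Only inner and critical jobs make transfers after $t_0$. If such a job is released after $u$, it adds its whole size to $V^*_\theta$, and it transfers at most that much. Since $V^*_\theta$ drains at rate at most $2$, equation~\eqref{eq:balance} gives
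\begin{equation}
\label{eq:restart}
Q_\theta(t)-V^*_\theta(t)\le Q_\theta(u)-V^*_\theta(u)+T(u).
\end{equation}

\medskip\noindent\textbf{Case 1: $M(t_0)>\OPT/\ell^5$.}
Every leader $j$ at $t_0$ has $\mu_j>\OPT/\ell^6$. By \Cref{lem:claim}, $\OPT/U_j\le p_j/\ell^3\le\rho_j/2$. \Cref{lem:ahead}(1) and \Cref{lem:claim} now give $p^*_j(t_0)\ge s_j(t_0)-\rho_j$.

A critical leader transfers at most $s_j(t_0)-\rho_j$ after $t_0$, since its reserve enters the pool with priority below $\theta$. An inner leader transfers at most $s_j(t_0)$. The reserves of the inner jobs total at most $2\sigma_\theta$, by \Cref{lem:transfers}(2). Thus $T(t_0)\le V^*_\theta(t_0)+2\sigma_\theta$. Taking $u=t_0$ in~\eqref{eq:restart} gives the bound $5\sigma_\theta$.

\medskip\noindent\textbf{Case 2: $M(t_0)\le\OPT/\ell^5$.}
Call the leaders at $t_0$ \emph{old}. They all retire, at the latest, at the release that takes the total mass above $\OPT/\ell^4$. This happens before that release forms any pair. Consider all minor transfers that are made by an old leader, or that occur before the last old leader retires. They are charged to jobs released while the total mass was at most $\OPT/\ell^4$. By \Cref{lem:transfers}(2), they total at most $4\sigma_\theta$.

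If no old critical leader has its single processed in $(t_0,t]$, then~\eqref{eq:restart} with $u=t_0$ gives the bound $7\sigma_\theta$. Otherwise, let $j$ be the unique old critical leader. Let $v$ be the end of the last processing of its single in $(t_0,t]$, and let $U$ be its patience just before $v$. We use~\eqref{eq:restart} in two ways.

First take $u=t_0$. The processing of $j$'s single in $(t_0,v]$ is at most $\nu_j(t_0)-\nu_j(v)$. By \Cref{lem:ahead}(2), this is at most $V^*_\theta(t_0)+\OPT/(\ell U)$. Hence
\[
Q_\theta(t)-V^*_\theta(t)\le7\sigma_\theta+\OPT/(\ell U).
\]

Next take $u=v$. Leader $j$ is willing just before $v$, so $q_{j,\theta}(v)\le U/\theta$. By \Cref{lem:transfers}(3), $Q_\theta(v)$ is at most $3\sigma_\theta+U/\theta$ plus the minor transfers in $(t_0,v]$. At $v$, job $j$ is the densest leader, so all other leaders are remote. Thus $T(v)$ consists only of minor transfers by $j$. Both amounts of minor transfers belong to the same budget of $4\sigma_\theta$, and we obtain
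\[
Q_\theta(t)-V^*_\theta(t)\le7\sigma_\theta+U/\theta.
\]
The product of $\OPT/(\ell U)$ and $U/\theta$ is $\sigma_\theta^2$. One of them is therefore at most $\sigma_\theta$.
\end{proof}

\paragraph{Step 5: Bounding the Flow Time.}

\begin{theorem}
\label{thm:two}
For every integer $g\ge2$, \Cref{alg:two} has competitive ratio at most
\[
33\sqrt{n/2^g}+2^{4g^2+22g+1}.
\]
With $g=\max\{2,\lfloor\frac14\sqrt{\log n}\rfloor\}$, this is $O(\sqrt n\cdot2^{-\sqrt{\log n}/8})$.
\end{theorem}
\begin{proof}
We bound the cost during reigns first. For a leader $j$, the time with $x_j=1$ is at most $p_j$. Whenever $x_j=0$, the queue $q_{j,\hat d_j}$ drains at rate $2$. Its total input is at most $\sum_i\sqrt{\mu_i/\hat d_j}\le\sqrt{nM/\hat d_j}$. Since $w_j/\sqrt{\hat d_j}=\sqrt{\mu_j}/\ell$, \Cref{lem:partition}(2) bounds the cost of all reigns by
\[
\sum_{j\text{ large}}\Bigl(\mu_j+\frac{\sqrt{nM\mu_j}}{2\ell}\Bigr)\le(1+\sqrt{n/\ell})M.
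\]

Every other alive job has a single in the pool, which contributes exactly $w_j$ to $\int Q_\theta(t)\dd\theta$. Let $B_\theta$ be the total time during which $Q_\theta>0$. By \Cref{lem:volume}, the remaining cost is at most
\[
\iint V^*_\theta(t)\dd\theta\dd t+8\int_0^\infty\sigma_\theta B_\theta\dd\theta.
\]
The first term is at most $\ell^2\Lambda\cdot\OPT$. For the second, some machine works on $Q_\theta$ whenever it is positive. Counting singles and pairs separately gives
\[
B_\theta\le\sum_j\min\{p_j,w_j/\theta\}+\sum_{i\text{ large},\ \hat d_i\ge\theta}2p_i.
\]
We have $\int_0^{\hat d_i}2p_i\theta^{-1/2}\dd\theta=4\ell\sqrt{\mu_i}$. By \Cref{lem:partition}, the second term is thus at most
\[
8\sqrt{\OPT/\ell}\,\bigl(4\sqrt{nM}+8\ell\sqrt{\ell M}\bigr)\le(32\sqrt{n/\ell}+64\ell)\,\OPT.
\]
The ratio is at most $33\sqrt{n/\ell}+\ell^2\Lambda+64\ell+1\le33\sqrt{n/\ell}+2\ell^2\Lambda$, where $\ell^2\Lambda=2^{4g^2+22g}$. For the stated choice of $g$, the last term is $n^{1/4+o(1)}$.
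\end{proof}

\section{Lower Bound for Randomized Algorithms}
\label{sec:lower}

We return to arbitrary $m\ge2$. Fix an integer $k\ge1$ and set
\[
G=2^k,\qquad R=G^k,\qquad h=\lfloor m/2\rfloor,\qquad D_i=G^{k-i},\qquad T_i=2-2^{1-i}\quad(0\le i\le k).
\]
A \emph{type-$i$ batch} consists of $m$ jobs of size $1/R$ and weight $D_i/R$, so these jobs have density $D_i$. A \emph{type-$i$ stream} on $[a,b)$ releases such a batch at each time $a,a+1/R,\dots,b-1/R$. It demands exactly the capacity of all $m$ machines.

\emph{Round $i$} is the interval $[T_i,T_{i+1})$, of length $2^{-i}$. Its first half is the \emph{burst} and its second half is the \emph{pause}. We use $k+1$ instances.
\begin{shade}
\textbf{Instance $I_i$, for $0\le i\le k$.} Release $h$ \emph{long} jobs of size and weight $1$ at time $0$. In each round $a<i$, release a type-$a$ stream during the burst and nothing during the pause. Finally, release a type-$i$ stream on $[T_i,T_i+R+1)$.
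\end{shade}
All burst lengths are multiples of $1/R$. Sizes and weights lie in $[1/R,1]$, and there are at most $h+mR+mR(R+1)\le4mR^2$ jobs.

\begin{lemma}
\label{lem:lower-opt}
For every $i$, we have $\OPT(I_i)\le3mGD_i$.
\end{lemma}
\begin{proof}
Processing the final stream on arrival costs $mR(R+1)D_i/R^2\le2mD_i$. For $i=0$, we do this and finish the long jobs afterwards. They cost $h(R+2)\le mR=mD_0$.

Now let $i\ge1$. In rounds $0,\dots,i-2$, process the bursts on arrival and run the long jobs during the pauses. These bursts last at most $1$ in total and have weights at most $1$, so they cost at most $m$. Each long job has $2^{-(i-1)}$ work left at $T_{i-1}$, exactly the length of round $i-1$.

Run the long jobs throughout round $i-1$. The other $\lceil m/2\rceil$ machines process each batch in time $2/R$, so they also finish by $T_i$. This burst has total weight at most $mD_{i-1}/2$, and each of its jobs has flow time at most $1$. The long jobs cost at most $2h\le m$. The system is empty just before the final stream, which we process on arrival. The total cost is at most $m(2+GD_i/2+2D_i)\le3mGD_i$.
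\end{proof}

\begin{lemma}
\label{lem:lower-alg}
For every randomized online algorithm, there is an $i$ such that its expected cost on $I_i$ is at least $RD_i\cdot h2^{-k}/(k+1)$.
\end{lemma}
\begin{proof}
Run the algorithm on $I_k$. For $i<k$, let $X_i$ be its work on long jobs during burst $i$. Let $X_k$ be the remaining size of the long jobs at $T_k$. The pauses have total length $1-2^{-k}$, and each job is processed at rate at most $1$. Therefore $\sum_{i=0}^kX_i\ge h2^{-k}$, and some $i$ has $\E[X_i]\ge h2^{-k}/(k+1)$.

Suppose $i<k$. The instances $I_i$ and $I_k$ agree until the end of burst $i$, so $X_i$ has the same distribution on both. Consider $I_i$ at any time $t\in[T_i+1,T_i+R+1)$. The final stream has released at least $m(t-T_i)$ work, and has received at most $m(t-T_i)-X_i$ processing. Its alive weight is thus at least $D_iX_i$.

If $i=k$, the same count shows that the long jobs and the final stream together retain at least $X_k$ work throughout this interval. All these jobs have density $1=D_k$. In both cases, the cost is at least $RD_iX_i$.
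\end{proof}

\begin{theorem}
\label{thm:lower}
Let $m\ge2$ and $K=\min\{P,W,\sqrt{n/m}\}\ge4$. Consider instances with at most $n$ jobs, size ratio at most $P$, and weight ratio at most $W$. Every randomized online algorithm has competitive ratio at least
\[
\tfrac1{36}\,K\cdot2^{-5\sqrt{\log K}}
\]
on these instances, against an oblivious adversary.
\end{theorem}
\begin{proof}
Take the largest $k$ with $R=2^{k^2}\le K/2$. All instances $I_i$ then satisfy the three restrictions. Moreover, $1\le k\le\sqrt{\log K}$ and $R\ge K/4^{k+1}$. By \Cref{lem:lower-opt,lem:lower-alg} and $h\ge m/3$, the ratio on some $I_i$ is at least
\[
\frac{R}{9(k+1)4^k}\ge\frac{K}{36(k+1)16^k}\ge\frac{K}{36\cdot32^k}.\qedhere
\]
\end{proof}

With $P$ and $W$ unrestricted, \Cref{thm:wsrpt,thm:lower} show that the optimal ratio is $(n/m)^{1/2-o(1)}$ for every $m\ge2$. For $m=2$ and known $n$, \Cref{thm:two,thm:lower} sharpen this to $\sqrt n\cdot2^{-\Theta(\sqrt{\log n})}$.

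\end{document}
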